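\documentclass{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CA{{\mathcal A}}
\def\CE{{\mathcal E}}
\def\CP{{\mathcal P}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\bc{{\mathbf c}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Polarization and the radius of analyticity]
{On polarization and the radius of analyticity in real Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A power series on a real Banach space has a radius of uniform convergence
$\rho$ and a radius of analyticity $\rho_A$, and it is known that
$\rho/\sqrt2\le\rho_A\le\rho$. We prove that the best constant in the lower
bound is $\sqrt2\,e^{-2G/\pi}=0.7893\ldots$, where $G$ is Catalan's constant.
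We give a formula for the best constant of each space and show that it equals
$1$ only for Hilbert spaces. These results rest on an explicit formula for
Siciak's homogeneous extremal function of an arbitrary real norm. The formula
also gives the polarization constant of every finite dimensional real space,
with the sharp bound $4/\pi$. Using an explicit extremal signature, we
determine Harris's real polarization constants for two vectors within a factor
$\sqrt2$ in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $\CP_m(X)$ be the space of continuous
real homogeneous polynomials of degree $m$ on $X$, with the norm
$\|P\|=\sup_{\|x\|\le1}|P(x)|$. The radius of uniform convergence of a power
series $F=\sum_m P_m$, $P_m\in\CP_m(X)$, is
$$
  \rho=\Big(\limsup_{m\to\infty}\|P_m\|^{1/m}\Big)^{-1}.
$$
Its radius of analyticity $\rho_A$ is the largest $r\le\rho$ with the following
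property: whenever $\|a\|+s<r$, the function $F(a+y)$ is the sum of a power
series in $y$ that converges uniformly for $\|y\|\le s$. For $X=\RR$, and for
series on a complex Banach space, the Cauchy inequalities give $\rho_A=\rho$.
The constant of analyticity of $X$ is
$$
  \CA(X)=\inf\{\rho_A/\rho: \ \hbox{$F$ is a power series on $X$ with }
  0<\rho<\infty\}.
$$

Let $\check P$ be the symmetric $m$-linear form of $P\in\CP_m(X)$. The classical
inequality $\|\check P\|\le \frac{m^m}{m!}\|P\|$ gives $\CA(X)\ge1/e$. On a
Hilbert space $\|\check P\|=\|P\|$ by a theorem of Banach \cite{Ban}, so that
$\CA(X)=1$. Nguyen \cite{N} proved that $\CA(X)\ge1/\sqrt e$ for all $X$. The
best general bound known to us is $\CA(X)\ge1/\sqrt2$, due to Papadiamantis and
Sarantopoulos \cite{P,PS}. These papers leave open the value of the optimal
constant and the question of which spaces have $\CA(X)=1$; see also \cite{BRS}.

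Behind these questions is an older one. For $\alpha\in\NN_0^d$ with
$|\alpha|=m$, let $c(\alpha)$ be the least constant such that
$$
 |\check P(x_1^{\alpha_1}\cdots x_d^{\alpha_d})|\le c(\alpha)\|P\|,
 \qquad P\in\CP_m(X),\quad \|x_1\|,\ldots,\|x_d\|\le1,
$$
in every real space $X$, where $x_j$ is repeated $\alpha_j$ times. Harris showed
that the complex analogue of $c(\alpha)$ equals
$\alpha!\,m^m/(m!\,\alpha^\alpha)$, and he raised the real problem in connection
with Problems 73 and 74 of the Scottish Book \cite{H1,H2}. It is known that
$c(\alpha)\le(m^m/\alpha^\alpha)^{1/2}$, which gives $c(k,k)\le2^k$, and that
$c(m-1,1)$ has the order $\log m$ (\cite{H2}, \cite{ReS}). For a single space
one studies the polarization constant
$$
 \bc(X)=\limsup_{m\to\infty}\ \sup\{\|\check P\|^{1/m}:P\in\CP_m(X),\ \|P\|\le1\}.
$$
Dimant, Galicer and Rodr\'\i guez \cite{DGR} proved that it equals $1$ for
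complex spaces of finite dimension. For real spaces of finite dimension they
related it to Bochnak's complexification, bounded it by $2$, and showed that it
can exceed $1$.

In this paper we answer both questions on the radius of analyticity. With
$G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$, we prove that
\begin{equation}\label{eq:main}
   \CA(X)\ge\sqrt2\,e^{-2G/\pi}=0.7893\ldots .
\end{equation}
Equality holds exactly when $X$ is not uniformly non-square, for example when
$X$ is the plane $\ell_1^2$ or is not reflexive. At the other end, $\CA(X)=1$
only if $X$ is a Hilbert space. For Harris's problem we find every $c(m-k,k)$
within a factor $\sqrt2$ and obtain, for example,
$$
  c(m-1,1)\sim\frac2\pi\log m,\qquad
  c(k,k)\sim\sqrt{\frac{\pi}{2\pi-4}}\,\Big(\frac{e^{4G/\pi}}2\Big)^{k}.
$$
We also find the exponential growth rate of $c(k,\ldots,k)$ for every $d$, and
we show that the supremum of $\bc(X)$ over real spaces of finite dimension is
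$4/\pi$.

Our approach has a parallel in the work of Xu \cite{X} on polynomials of least
deviation from zero on the simplex. There the deviation is bounded from below
by an explicit extremal signature, in the sense of Rivlin and Shapiro \cite{RS}.
The signature lies on one face, and the remaining task is to match it by a
polynomial that stays bounded on the whole body. The constant $c(\alpha)$ is a
least deviation problem on the unit ball of $\ell_1^d$, and a similar pattern
appears. For $d=2$ we write down a polynomial and a signature. In general we use
a continuous signature that lies on an ellipse, and we prove that the resulting
planar bound is sharp in every space containing the plane. The outcome is the
identity
\begin{equation}\label{eq:siciak}
 \sup_{m\ge1}\ \sup_{P\in\CP_m(X),\,\|P\|\le1}|P(x+iy)|^{1/m}
 =2\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\|x\cos t-y\sin t\|\,dt\Big).
\end{equation}
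The left side is Siciak's homogeneous extremal function \cite{S} of the real
unit ball. It is classical for Euclidean norms, and Baran \cite{Bar} found it
for $\dim X=2$ as a Poisson integral. The counterpart of \eqref{eq:siciak} for
polynomials that need not be homogeneous is Lundin's formula \cite{L}. To our
knowledge \eqref{eq:siciak} is new for general norms when $\dim X\ge3$. The
sharpness of \eqref{eq:main} needs only the planar case, whereas the results on
individual spaces need the identity in full.

Section 2 contains the background on signatures. The case of two vectors is
treated in Section 3. The identity \eqref{eq:siciak} and its consequences for
polarization are proved in Section 4, and the radius of analyticity is the
subject of Section 5.

\section{Extremal signature and polarization}

A homogeneous polynomial on $\RR^d$ will be called a form, and $p_\alpha$
denotes the coefficient of $t^\alpha$ in the form $p(t)$. For $|\alpha|=m$ let
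$$
  E(\alpha)=\min\{\|p\|: p\in\CP_m(\ell_1^d),\ p_\alpha=1\}.
$$
This is the least deviation of $t^\alpha$, on the unit ball of $\ell_1^d$, from
the span of the other monomials of degree $m$. The following reduction is well
known; compare \cite{H2}.

\begin{prop}\label{prop:red}
For $|\alpha|=m$, we have $c(\alpha)=\frac{\alpha!}{m!}E(\alpha)^{-1}$.
\end{prop}

\begin{proof}
If $\|x_j\|\le1$, the form $p(t)=P(t_1x_1+\cdots+t_dx_d)$ has norm at most
$\|P\|$ on $\ell_1^d$, and
$p_\alpha=\frac{m!}{\alpha!}\check P(x_1^{\alpha_1}\cdots x_d^{\alpha_d})$.
For the unit vector basis of $X=\ell_1^d$ we have $p=P$.
\end{proof}

Suppose that $V\subset\RR^d$ is finite and that
\begin{equation}\label{eq:sig}
   p_\alpha=\sum_{v\in V}\mu_v\,p(v)\qquad\hbox{for all forms $p$ of degree $m$}.
\end{equation}
The right side annihilates all the other monomials, so the signs of the $\mu_v$
form an extremal signature for their span. The next proposition is the argument
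of \cite{RS} and \cite[Theorem 2.2]{X}, with a weight.

\begin{prop}\label{prop:sig}
Assume \eqref{eq:sig}, and let $R$ be a form of degree $m$ such that
$\mu_vR(v)\ge0$ for all $v\in V$. If $p$ is a form of degree $m$ and
$|p|\le C|R|$ on $V$, then $|p_\alpha|\le CR_\alpha$.
\end{prop}

\begin{proof}
We have $|p_\alpha|\le C\sum|\mu_v||R(v)|=C\sum\mu_vR(v)=CR_\alpha$.
\end{proof}

We also need a version for the value of a polynomial at a complex point.
Polynomials and linear maps on $X$ are extended to $X+iX$ by complex
multilinearity.

\begin{defn}
For $z=x+iy\in X+iX$, let $z(t)=e^{it}z+e^{-it}\bar z=2(x\cos t-y\sin t)$ and
$$
   M(z)=M_X(z)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log\|z(t)\|\,dt\Big).
$$
\end{defn}

A shift in $t$ shows that $M(\zeta z)=|\zeta|M(z)$ for $\zeta\in\CC$. Since
$\log|2\cos t|$ has mean zero, $M(x)=\|x\|$ for $x\in X$. By Fatou's lemma $M$
is upper semicontinuous. For $x,y\in X$ and $\zeta\notin\RR$, the substitution
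$s=\Re\zeta-\Im\zeta\tan t$ gives
\begin{equation}\label{eq:poisson}
  \log M(x+\zeta y)=\frac{|\Im\zeta|}{\pi}\int_{\RR}
   \frac{\log\|x+sy\|}{|s-\zeta|^2}\,ds .
\end{equation}

\begin{prop}\label{prop:upper}
If $P\in\CP_m(X)$ and $z\in X+iX$, then $|P(z)|\le\|P\|\,M(z)^m$.
\end{prop}

\begin{proof}
This is clear if $z$ is a complex multiple of a real vector. Otherwise $z(t)$
never vanishes. Let $O$ be the outer function in the unit disk with
$|O(e^{-it})|=\|z(t)\|$ and $O(0)=M(z)$. The function
$P(z+\zeta^2\bar z)/O(\zeta)^m$ is bounded and holomorphic in the disk, so the
mean value property gives
$$
  P(z)=\int_0^{2\pi}P(z(t))\,d\mu(t),\qquad
  d\mu(t)=\Big(\frac{e^{-it}M(z)}{O(e^{-it})}\Big)^m\frac{dt}{2\pi}.
$$
This is the analogue of \eqref{eq:sig}, and
$\int\|z(t)\|^m\,d|\mu|(t)=M(z)^m$.
\end{proof}

\section{Polarization constants for $d=2$}

In this section $x$ and $y$ are real variables, and $p_k$ is the coefficient of
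the monomial containing $y^k$ in a form $p(x,y)$. Fix $m\ge1$, let
$\theta_j=(2j-1)\pi/(4m)$, and let $e_k$ be the $k$th elementary symmetric
function of $\cot\theta_1,\ldots,\cot\theta_m$. Define
$$
  Q(x,y)=\prod_{j=1}^m(x+iy\cot\theta_j)=\sum_{k=0}^m i^ke_k\,x^{m-k}y^k .
$$
Then
\begin{equation}\label{eq:Q}
  |Q(x,y)|^2=\prod_{j=1}^m(x^2+y^2\cot^2\theta_j)
   =\frac{(x+y)^{2m}+(x-y)^{2m}}2,
\end{equation}
since the last two forms vanish at the $2m$ points
$(\cos\theta_j,\pm i\sin\theta_j)$ and have the same coefficient of $x^{2m}$.
Consequently,
\begin{equation}\label{eq:Qnorm}
   |Q(x,y)|\le(|x|+|y|)^m\le\sqrt2\,|Q(x,y)|.
\end{equation}

\begin{thm}\label{thm:two}
For $0\le k\le m$,
$$
   e_k\le\binom mk c(m-k,k)=E(m-k,k)^{-1}\le\sqrt2\,e_k .
$$
\end{thm}

\begin{proof}
The equality is Proposition \ref{prop:red}. Since $e_m=c(0,m)=1$, we may assume
that $k<m$. Write $i^{-k}Q=R+iS$ with real forms $R$ and $S$. Then
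$$
   R_k=e_k,\qquad S_k=0,\qquad S_{k+1}=e_{k+1}>0.
$$
By \eqref{eq:Qnorm}, $R$ has norm at most $1$ on $\ell_1^2$, which proves the
first inequality.

For the second one we construct a signature. The argument of
$Q(\cos\vartheta,\sin\vartheta)$ has a positive derivative and increases by
$m\pi$ on $[0,\pi]$. Hence $S$ has exactly $m$ zeros on the half circle
$0\le\vartheta<\pi$, and it is a product of $m$ real linear forms. Let $V$ be
the set of these zeros. At each of them $|R|=|Q|$, and $dS/d\vartheta$ is
nonzero and has the sign of $R$. A form of degree $m$ that vanishes on $V$ is a
multiple of $S$, and $S_k=0$. Therefore there are real numbers $\mu_v$ such that
$p_k=\sum_{v\in V}\mu_vp(v)$ for all forms $p$ of degree $m$.

To find the sign of $\mu_v$ for $v=(a,b)\in V$, write
$$
   S=(ay-bx)\,T,\qquad L=(ax+by)\,T .
$$
The form $L$ vanishes on $V\setminus\{v\}$, and $L(v)=T(v)$ is the value of
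$dS/d\vartheta$ at $v$. Thus $L_k=\mu_vT(v)$ has the sign of $\mu_vR(v)$. Put
$T_{-1}=T_m=0$. From $aT_{k-1}-bT_k=S_k=0$, $L_k=aT_k+bT_{k-1}$ and $a^2+b^2=1$
we get $aL_k=T_k$ and $bL_k=T_{k-1}$. It follows that
$$
  L_k\,e_{k+1}=L_k(aT_k-bT_{k+1})=T_k^2-T_{k-1}T_{k+1}\ge0,
$$
by Newton's inequality for the polynomial $T(1,y)$, whose zeros are real. So
$\mu_vR(v)\ge0$ on $V$. If $\|p\|\le1$ on $\ell_1^2$, then $|p|\le\sqrt2|R|$ on
$V$ by \eqref{eq:Qnorm}, and Proposition \ref{prop:sig} gives
$|p_k|\le\sqrt2\,e_k$.
\end{proof}

\noindent
{\it Remark 3.1.}
The implication from $|p|\le|Q|$ to $|p_k|\le|Q_k|$ is also a case of
Bernstein's comparison theorem for polynomials (see \cite{RSc}), and $Q$ is the
Butterworth polynomial of filter theory after a linear change of variables. The
point of this choice is that the factor in \eqref{eq:Qnorm} does not depend on
$m$. The factor $\sqrt2$ in the theorem cannot be lowered, since for $m=2$ we
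have $e_1=2\sqrt2$ and $c(1,1)=2$.

\medskip

Each of the two bounds is asymptotically exact in a suitable range. Let
\begin{equation}\label{eq:gamma2}
 \gamma_2=\exp\Big(\frac2\pi\int_0^{\pi/2}\log(\cos\theta+\sin\theta)\,d\theta\Big)
  =\frac{e^{2G/\pi}}{\sqrt2}=1.2668\ldots,
\end{equation}
where we have used the classical integral
$\int_0^{\pi/4}\log\cos t\,dt=\frac G2-\frac\pi4\log2$.

\begin{thm}\label{thm:asym}
For fixed $k$ and $m\to\infty$,
$$
   c(m-k,k)\sim\Big(\frac2\pi\log m\Big)^k .
$$
Furthermore, as $k\to\infty$,
$$
   c(k,k)\sim\sqrt{\frac{\pi}{2\pi-4}}\ \gamma_2^{\,2k}.
$$
\end{thm}

\begin{proof}
We have $e_1\sim\frac2\pi m\log m$ and $\sum_j\cot^2\theta_j=O(m^2)=o(e_1^2)$.
Hence $e_k\sim e_1^k/k!$ for fixed $k$, and Theorem \ref{thm:two} gives the
lower bound in the first formula. For each $m$ take $p$ of norm $1$ on
$\ell_1^2$ with $p_k=E(m-k,k)^{-1}$, and put $f_m(w)=p(1,w/e_1)$. Since
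$e_l\le e_1^l/l!$ for all $l$, Theorem \ref{thm:two} shows that
$|f_m(w)|\le\sqrt2e^{|w|}$ on $\CC$. For real $w$ we have
$|f_m(w)|\le(1+|w|/e_1)^m\to1$. So the $f_m$ form a normal family, and every
limit $f$ has exponential type at most $1$ and is bounded by $1$ on $\RR$.
Bernstein's inequality for such functions gives $|f^{(k)}(0)|\le1$. Thus
$\limsup k!\,p_k/e_1^k\le1$, which proves the first formula.

Now let $m=2k$. For $\eta\in\{0,\frac12\}$ let $\Theta_\eta$ be the set of the
$m$ solutions of $\cos2m\theta=\eta$ in $(0,\pi/2)$, and let
$Q_\eta=\prod_{\theta\in\Theta_\eta}(x+iy\cot\theta)$. As in \eqref{eq:Q},
\begin{equation}\label{eq:Qeta}
  |Q_\eta(x,y)|^2=\frac{(x+y)^{2m}+(x-y)^{2m}-2\eta(x^2-y^2)^m}{2-2\eta}.
\end{equation}
Since $m$ is even and $A^2+B^2-AB\le\max(A,B)^2$ for $A,B\ge0$, we have
$|Q_{1/2}|\le(|x|+|y|)^m$. Let $q_\eta$ be the modulus of the coefficient of
$x^ky^k$ in $Q_\eta$. The form $\Re(i^{-k}Q_{1/2})$ and Theorem \ref{thm:two}
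give
\begin{equation}\label{eq:squeeze}
    q_{1/2}\le\binom mk c(k,k)\le\sqrt2\,q_0 .
\end{equation}

Each interval $[j\pi/m,(j+1)\pi/m]$, $0\le j<k$, contains two points of
$\Theta_\eta$, placed symmetrically about its midpoint. Hence
$\sum_{\Theta_\eta}f(\theta)=\frac{2m}\pi\int_0^{\pi/2}f+O(1/m)$ for
$f\in C^2[0,\pi/2]$. Together with \eqref{eq:Qeta} at $(1,1)$, this gives
$$
  Z_\eta:=\prod_{\Theta_\eta}(1+\cot\theta)
  =|Q_\eta(1,1)|\prod_{\Theta_\eta}(\cos\theta+\sin\theta)
  \sim\frac{(2\gamma_2)^m}{\sqrt{2-2\eta}} .
$$
The ratio $q_\eta/Z_\eta$ is the probability of $k$ successes in independent
trials with success probabilities $\cos\theta/(\cos\theta+\sin\theta)$,
$\theta\in\Theta_\eta$. The mean number of successes is $k$, because
$\Theta_\eta$ is symmetric about $\pi/4$, and the variance is
$$
  \sigma^2=\sum_{\Theta_\eta}\frac{\cos\theta\sin\theta}{(\cos\theta+\sin\theta)^2}
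   \sim m\Big(\frac12-\frac1\pi\Big).
$$
By the local limit theorem for independent trials (see \cite{Pi}), if the mean
is an integer and $\sigma\to\infty$, then the probability of hitting the mean is
asymptotic to $(2\pi\sigma^2)^{-1/2}$. So both ends of \eqref{eq:squeeze} are
asymptotic to $(2\gamma_2)^m/\sqrt{(\pi-2)m}$. It remains to divide by
$\binom mk\sim2^m\sqrt{2/(\pi m)}$.
\end{proof}

\section{Polarization constants for $d>2$}

In more than two variables we have no explicit substitute for $Q$, and we work
with the signature of Proposition \ref{prop:upper}. The relevant constants are
$$
  \gamma_d=\frac{2}{d\sin\frac{\pi}{2d}}
   \exp\Big(\frac{2d}\pi\int_0^{\pi/(2d)}\log\cos t\,dt\Big),\qquad d\ge1,
$$
in agreement with \eqref{eq:gamma2} for $d=2$.

\begin{lem}\label{lem:gamma}
For $x_1,\ldots,x_d\in X$ and $\zeta_1,\ldots,\zeta_d\in\CC$,
$$
   M\Big(\sum_{j=1}^d\zeta_jx_j\Big)\le\gamma_d\sum_{j=1}^d|\zeta_j|\,\|x_j\|.
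$$
If $X=\ell_1^d$ and $z^*=d^{-1}(e^{i\pi j/d})_{j=1}^d$, then $M(z^*)=\gamma_d$.
Moreover, $1=\gamma_1<\gamma_2<\cdots$ and $\gamma_d\to4/\pi$.
\end{lem}

The proof of the lemma closes this section. Our main result here is that the
bound of Proposition \ref{prop:upper}, which involves only one plane, cannot be
improved in any space. Let $\Psi_X(x+iy)$ denote the left side of
\eqref{eq:siciak}.

\begin{thm}\label{thm:siciak}
For every real Banach space $X$ and every $z\in X+iX$, we have
$\Psi_X(z)=M_X(z)$.
\end{thm}

The proof uses two propositions. We call a norm $N$ on $\RR^d$ regular if it is
$C^\infty$ away from the origin and its Hessian satisfies $N''(u)(b,b)>0$
whenever $u$ and $b$ are linearly independent. We write $\partial_a$ for the
derivative in the direction $a$.

\begin{prop}\label{prop:hess}
Let $N$ be a regular norm on $\RR^d$ and let $\phi=\log N$. If $z=x+iy$ with $x$
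and $y$ linearly independent, then
$$
   \int_0^{2\pi}(\partial_a^2\phi)(z(t))\,dt\ge0\qquad\hbox{for all }a\in\RR^d.
$$
\end{prop}

\begin{proof}
Let $Y$ be the plane spanned by $x$ and $y$. The first derivatives of $\phi$ are
odd and homogeneous of degree $-1$. Hence $\partial_a\phi$ vanishes at some
$w\in Y\setminus\{0\}$, and then at all nonzero multiples of $w$. Choose
$b\in Y\setminus\{0\}$ with $\partial_b\phi(w)=0$. Since $\partial_w\phi(w)=1$,
the vectors $w$ and $b$ form a basis of $Y$. The function $s\mapsto N(w+sb)$ has
a positive second derivative, so the only zero of $\partial_b\phi(w+sb)$ is a
simple zero at $s=0$. Also $\partial_b\phi(b)=1$. Thus, in $Y\setminus\{0\}$,
the function $\partial_b\phi$ vanishes only on the line $\RR w$, and only to the
first order. It follows that
$$
   \lambda=\frac{\partial_a\phi}{\partial_b\phi},\qquad
   H=\frac{(\partial_a\phi)^2}{\partial_b\phi}
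$$
extend to smooth functions on $Y\setminus\{0\}$, and $H$ is homogeneous of
degree $-1$.

Since $b\in Y$, we may differentiate $H$ in the direction $b$, which gives
$\partial_bH=2\lambda\,\partial_a\partial_b\phi-\lambda^2\partial_b^2\phi$. At
each point of $Y\setminus\{0\}$ the derivative of $N$ in the direction
$a-\lambda b$ is zero. Therefore, by the convexity of $N$,
$$
  \partial_a^2\phi-\partial_bH=\phi''(a-\lambda b,a-\lambda b)
   =\frac{N''(a-\lambda b,a-\lambda b)}{N}\ge0
   \qquad\hbox{on }Y\setminus\{0\}.
$$
It remains to show that $\partial_bH$ has mean zero on the ellipse. Take linear
coordinates in $Y$ in which $z(t)=(\cos t,\sin t)$. In the corresponding polar
coordinates $H=f(t)/r$. If $b=r_0(\cos t_0,\sin t_0)$, then
$$
  \partial_bH(z(t))=-r_0\big(f(t)\cos(t-t_0)+f'(t)\sin(t-t_0)\big)
   =-r_0\frac d{dt}\big(f(t)\sin(t-t_0)\big),
$$
and the integral over a period is zero.
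\end{proof}

\begin{prop}\label{prop:psh}
For a regular norm on $\RR^d$, the function $\log M$ is plurisubharmonic on
$\CC^d$.
\end{prop}

\begin{proof}
On the open set where $\Re z$ and $\Im z$ are independent, $\log M$ is smooth.
Its Levi form in the direction $w=a+ia'$, with $a,a'\in\RR^d$, is
$$
  \frac1{2\pi}\int_0^{2\pi}\phi''(z(t))(e^{it}w,e^{-it}\bar w)\,dt
  =\frac1{2\pi}\int_0^{2\pi}(\partial_a^2\phi+\partial_{a'}^2\phi)(z(t))\,dt,
$$
which is nonnegative by Proposition \ref{prop:hess}. Any other point $z\ne0$ has
the form $\zeta x$ with $x\in\RR^d$. Let $\ell$ be a real linear functional of
norm $1$ with $\ell(x)=N(x)$. By Proposition \ref{prop:upper},
$\log M\ge\log|\ell|$ on $\CC^d$, and equality holds at $z$. Since $\log|\ell|$
is plurisubharmonic, $\log M$ satisfies the sub-mean value inequality at $z$ on
every complex line. At the origin this inequality is trivial. As $\log M$ is
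upper semicontinuous, the proposition follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:siciak}.}
Proposition \ref{prop:upper} gives $\Psi_X\le M_X$. For the converse, suppose
first that $X$ is $\RR^d$ with a regular norm $N$. By homogeneity it is enough
to show that $M(z)>1$ implies $\Psi_X(z)>1$. We have $M\le1$ on the compact set
$$
   D=\{\zeta u: |\zeta|=1,\ u\in\RR^d,\ N(u)\le1\}.
$$
The polynomial hull of a compact subset of $\CC^d$ coincides with its hull with
respect to the plurisubharmonic functions on $\CC^d$ \cite[Theorem 4.3.4]{Ho}.
By Proposition \ref{prop:psh}, there is therefore a complex polynomial $f$ with
$|f|\le1$ on $D$ and $|f(z)|>1$. Since $D$ is invariant under multiplication by
unimodular numbers, the homogeneous parts of $f^l$ are bounded by $1$ on $D$.
There are at most $l\deg f+1$ of them. So for large $l$ one of them, necessarily
of positive degree, has modulus greater than $2$ at $z$. Write it as $P_1+iP_2$,
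where $P_1$ and $P_2$ have real coefficients. Both have norm at most $1$, and
one of them has modulus greater than $1$ at $z$. Thus $\Psi_X(z)>1$.

Now let $X$ be arbitrary, let $z=x+iy$, and let $0<\varepsilon<1$. By the
Hahn--Banach theorem there are functionals $\ell_1,\ldots,\ell_d\in X^*$ of norm
$1$ such that $\max_j|\ell_j(v)|\ge(1-\varepsilon)\|v\|$ on the span of $x$ and
$y$. For a large even integer $q$ and a small $\delta>0$, the norm
$N(u)=\|u\|_q+\delta\|u\|_2$ on $\RR^d$ is regular and satisfies
$\|u\|_\infty\le N(u)\le(1+\varepsilon)\|u\|_\infty$. The map
$U=(\ell_1,\ldots,\ell_d)$ from $X$ to $W=(\RR^d,N)$ has norm at most
$1+\varepsilon$. Composing polynomials on $W$ with $U$, we obtain
$$
  (1+\varepsilon)\Psi_X(z)\ge\Psi_W(Uz)=M_W(Uz)\ge(1-\varepsilon)M_X(z).
$$
Letting $\varepsilon\to0$ completes the proof.
\qed

\medskip

Our first application compares $c(\alpha)$ with its complex analogue.

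\begin{thm}\label{thm:harris}
For $\alpha\in\NN_0^d$ with $|\alpha|=m$,
$$
   c(\alpha)\le\gamma_d^m\,\frac{\alpha!\,m^m}{m!\,\alpha^\alpha}
   \le(m+1)^d\gamma_d^m .
$$
The constant $\gamma_d$ is best possible: for $\alpha=(k,\ldots,k)\in\NN^d$,
$$
    \lim_{k\to\infty}c(k,\ldots,k)^{1/(dk)}=\gamma_d .
$$
\end{thm}

\begin{proof}
Let $p\in\CP_m(\ell_1^d)$ have norm $1$. By Proposition \ref{prop:upper} and
Lemma \ref{lem:gamma}, $|p|\le\gamma_d^m$ on the torus $|\zeta_j|=\alpha_j/m$.
The Cauchy inequality gives
\begin{equation}\label{eq:cauchy}
    E(\alpha)^{-1}\le\gamma_d^m\,m^m/\alpha^\alpha ,
\end{equation}
which is the first inequality. The second holds because
$\frac{m!}{\alpha!}\alpha^\alpha$ is the largest term in the multinomial
expansion of $m^m=(\alpha_1+\cdots+\alpha_d)^m$.

Let $\varepsilon>0$ and $0<\lambda<\gamma_d$. By Theorem \ref{thm:siciak} there
is a form $p$ on $\ell_1^d$, of some degree $m_0$, with $\|p\|\le1$ and
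$|p(z^*)|\ge\lambda^{m_0}$. Let $m=lm_0$. The coordinates of $z^*$ have modulus
$1/d$, so the largest coefficient of $p^l$ yields an index $\beta$ with
$|\beta|=m$ and
$$
   E(\beta)^{-1}\ge(d\lambda)^m(m+1)^{-d}.
$$
By \eqref{eq:cauchy}, the entropy $\sum_j\frac{\beta_j}m\log\frac m{\beta_j}$ is
then at least $\log d-\log(\gamma_d/\lambda)-o(1)$. The entropy attains its
maximum $\log d$ only at the uniform distribution. Hence
$\beta_j\le(1+\varepsilon)m/d$ for all $j$, provided that $\lambda$ is close to
$\gamma_d$ and $m$ is large. Given a large $k$, let $m$ be the largest multiple
of $m_0$ not exceeding $dk/(1+\varepsilon)$. Then $\beta_j\le k$ for all $j$.
Multiplication by a monomial does not increase the norm on $\ell_1^d$, so
$E(k,\ldots,k)\le E(\beta)$, and
$$
   \liminf_{k\to\infty}E(k,\ldots,k)^{-1/(dk)}\ge(d\lambda)^{1/(1+\varepsilon)}.
$$
Let $\lambda\to\gamma_d$ and then $\varepsilon\to0$. Since
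$(k!^d/(dk)!)^{1/(dk)}\to1/d$, the result follows from Proposition
\ref{prop:red}.
\end{proof}

The second application concerns a fixed space. The reduction to finitely many
vectors in its proof is taken from \cite{DGR}.

\begin{thm}\label{thm:pol}
If $X$ is a real space of finite dimension, then
\begin{equation}\label{eq:pol}
  \bc(X)=\sup\Big\{M\Big(\sum_j\zeta_jx_j\Big):
     x_j\in X,\ \zeta_j\in\CC,\ \sum_j|\zeta_j|\,\|x_j\|\le1\Big\},
\end{equation}
where the sums are finite. In particular, $\bc(\ell_1^d)=\gamma_d$ and
$\bc(X)<4/\pi$, and the constant $4/\pi$ cannot be lowered.
\end{thm}

\begin{proof}
Let $B$ be the set of the points $\sum\zeta_jx_j$ in \eqref{eq:pol} and let
$\Gamma=\sup_BM$. Multilinear expansion gives $|P(z)|\le\|\check P\|$ for
$z\in B$. Applying this to the powers of the polynomials provided by Theorem
\ref{thm:siciak}, we get $\bc(X)\ge\Gamma$.

Conversely, given $\varepsilon>0$, choose unit vectors $u_1,\ldots,u_d$ such that
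every vector in the unit ball can be written as $\sum a_ju_j$ with real $a_j$ and
$\sum|a_j|\le1+\varepsilon$. Multilinear expansion, followed by the argument for
the upper bound in Theorem \ref{thm:harris} with $\Gamma$ in place of
$\gamma_d$, gives
$$
  \|\check P\|\le(1+\varepsilon)^m\max_{|\alpha|=m}
   |\check P(u_1^{\alpha_1}\cdots u_d^{\alpha_d})|
  \le(1+\varepsilon)^m(m+1)^d\,\Gamma^m\|P\|.
$$
This proves \eqref{eq:pol}. For $X=\ell_1^d$ the set $B$ is the unit ball of the
complex $\ell_1^d$, so $\Gamma=\gamma_d$ by Lemma \ref{lem:gamma}. If $\dim X=n$,
then $2n+1$ terms suffice in \eqref{eq:pol} by Carath\'eodory's theorem, so
$\Gamma\le\gamma_{2n+1}<4/\pi$.
\end{proof}

\noindent
{\it Proof of Lemma \ref{lem:gamma}.}
Put $s_j=|\zeta_j|\,\|x_j\|$ and $\varphi_j=\arg\zeta_j$, and assume that
$\sum s_j=1$. By the triangle inequality,
$$
 M\Big(\sum\zeta_jx_j\Big)\le2\exp\Big(\frac1\pi\int_0^\pi\log h(t)\,dt\Big),
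 \qquad h(t)=\sum_{j=1}^ds_j|\cos(t+\varphi_j)| .
$$
The function $h$ has period $\pi$ and mean $2/\pi$. The zeros of the $d$ cosines
divide a period into arcs of lengths $2\beta_1,\ldots,2\beta_d\ge0$, with
$\sum\beta_j=\pi/2$. On an arc with $\beta_j>0$, measure $t$ from the midpoint.
Then $h(t)=A\cos t+B\sin t$, the mean of $h$ on the arc is
$h_j=A\sin\beta_j/\beta_j$, and $h(t)h(-t)\le A^2\cos^2t$. Hence
$$
  \int_{-\beta_j}^{\beta_j}\log h(t)\,dt\le2\beta_j\log h_j+2\Phi(\beta_j),
  \qquad
  \Phi(\beta)=\int_0^\beta\log\cos t\,dt-\beta\log\frac{\sin\beta}\beta .
$$
We have $\Phi'(\beta)=\log w-w+1$, where $w=\beta\cot\beta$ decreases from $1$
to $0$ on $(0,\pi/2)$. So $\Phi$ is strictly concave on $[0,\pi/2]$, and
$\Phi(0)=\Phi'(0)=0$. Summing over the arcs and using the concavity of $\log$
and of $\Phi$, we obtain
$$
   M\Big(\sum\zeta_jx_j\Big)\le
   \frac4\pi\exp\Big(\frac{2d}\pi\,\Phi\Big(\frac\pi{2d}\Big)\Big)=\gamma_d .
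$$
For $z^*$ the triangle inequality is an equality, and $h$ has period $\pi/d$ and
is even about the midpoint of each arc. So equality holds at every step.
Finally, $\Phi(\beta)/\beta$ increases strictly to $0$ as $\beta$ decreases to
$0$, which gives the last assertion.
\qed

\medskip\noindent
{\it Remark 4.1.}
The proof of Theorem \ref{thm:siciak} gives no control on the degrees of the
polynomials. For this reason Theorem \ref{thm:harris} determines only an
exponential rate, and we do not have an analogue of Theorem \ref{thm:two} for
$d\ge3$. An exact formula for the individual constants $c(\alpha)$ remains
unknown, even for $d=2$.

\section{The radius of analyticity}

For a real Banach space $X\ne\{0\}$ define
$$
  \gamma(X)=\sup\{M(x+\zeta y): x,y\in X,\ \|x\|+\|y\|=1,\ |\zeta|=1\}.
$$
Then $1\le\gamma(X)\le\gamma_2$ by Lemma \ref{lem:gamma}. Recall that $X$ fails
to be uniformly non-square if there are unit vectors $u_n$ and $v_n$ with
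$\|u_n+v_n\|\to2$ and $\|u_n-v_n\|\to2$. By a theorem of James \cite{J}, this is
the case for every space that is not reflexive.

\begin{thm}\label{thm:radius}
For every real Banach space $X\ne\{0\}$,
$$
    \CA(X)=\frac1{\gamma(X)}\ge\sqrt2\,e^{-2G/\pi},
$$
and the lower bound is attained if and only if $X$ is not uniformly non-square.
Furthermore, $\CA(X)=1$ if and only if $X$ is a Hilbert space.
\end{thm}

In view of \eqref{eq:gamma2}, the theorem follows from the next three
propositions.

\begin{prop}
We have $\CA(X)=1/\gamma(X)$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma(X)$. Let $F=\sum P_m$ have radius of uniform convergence
$\rho$, and suppose that $r>0$ and $\|a\|+r<\rho/\gamma$. Write
$P_m(a+y)=\sum_jP_{m,j}(y)$ with $P_{m,j}\in\CP_j(X)$. For $\|y\|\le r$, the
Cauchy inequality and Proposition \ref{prop:upper} give
$$
  |P_{m,j}(y)|\le\max_{|\zeta|=1}|P_m(a+\zeta y)|
   \le\|P_m\|\,\gamma^m(\|a\|+r)^m .
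$$
The right side is summable in $m$, so $\sum_m\|P_{m,j}\|\le Cr^{-j}$ with $C$
independent of $j$. Hence $F(a+y)=\sum_j\sum_mP_{m,j}(y)$, with absolute and
uniform convergence for $\|y\|\le s<r$. This proves that $\rho_A\ge\rho/\gamma$.

For the converse we may assume that $\gamma>1$. Let $1<\lambda<\gamma$. Choose
$a,y\in X$ and $|\zeta_0|=1$ with $\|a\|+\|y\|=1/\lambda$ and
$M(a+\zeta_0y)>1$. By Theorem \ref{thm:siciak} there is a homogeneous polynomial
$P$ of positive degree with $\|P\|=1$ and $|P(a+\zeta_0y)|>1$. The polynomial
$p(\zeta)=P(a+\zeta y)$ satisfies $|p(0)|<1<|p(\zeta_0)|$. The image of the open
unit disk under $p$ is open and connected, so it contains an arc of the unit
circle, and hence a root of unity, say of order $l$. The series
$$
    F=\sum_{j\ge0}P^{lj}=\frac1{1-P^l}
$$
has $\rho=1$. The rational function $1/(1-p(\zeta)^l)$, which equals
$F(a+\zeta y)$ for $-1\le\zeta\le1$, has a pole in the open unit disk. So the
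Taylor series of $F$ at $a$ diverges at $a+y$, and $\rho_A\le1/\lambda$.
\end{proof}

\begin{prop}
We have $\gamma(X)=\gamma_2$ if and only if $X$ is not uniformly non-square.
\end{prop}

\begin{proof}
If $u$ and $v$ are unit vectors with $\|u\pm v\|\ge2-\varepsilon$, the triangle
inequality gives $\|au+bv\|\ge(1-\varepsilon)(|a|+|b|)$ for all real $a,b$. Then
$M((u+iv)/2)\ge(1-\varepsilon)\gamma_2$, which proves one implication.

Conversely, suppose that $M(s_nu_n+(1-s_n)\zeta_nv_n)\to\gamma_2$, where $u_n$
and $v_n$ are unit vectors, $0\le s_n\le1$ and $|\zeta_n|=1$. Passing to a
subsequence, we may assume that $(s_n,(1-s_n)\zeta_n)$ tends to some
$w\in\CC^2$, and that the seminorms $\|au_n+bv_n\|$ converge locally uniformly
to a seminorm $N(a,b)\le|a|+|b|$. By Fatou's lemma and Lemma \ref{lem:gamma},
$$
  \log\gamma_2\le\frac1{2\pi}\int_0^{2\pi}\log N(w(t))\,dt
   \le\frac1{2\pi}\int_0^{2\pi}\log\|w(t)\|_1\,dt\le\log\gamma_2 .
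$$
Hence $N(w(t))=\|w(t)\|_1$ for all $t$. Since $\gamma_2>1$, the point $w$ is not
a multiple of a real vector, so $w(t)$ runs through all directions of the plane.
Thus $N=\|\cdot\|_1$ and $\|u_n\pm v_n\|\to2$.
\end{proof}

\begin{prop}\label{prop:hilbert}
We have $\gamma(X)=1$ if and only if $X$ is a Hilbert space.
\end{prop}

\begin{proof}
On a Hilbert space, Banach's equality $\|\check P\|=\|P\|$ gives
$|P(x+\zeta y)|\le\|P\|(\|x\|+\|y\|)^m$ for $|\zeta|=1$, so $\gamma(X)=1$ by
Theorem \ref{thm:siciak}. Suppose conversely that $\gamma(X)=1$, that is,
\begin{equation}\label{eq:tri}
   M(u+\zeta v)\le\|u\|+|\zeta|\,\|v\|,\qquad u,v\in X,\quad\zeta\in\CC .
\end{equation}
The parallelogram law involves only two vectors, so we may assume that
$X=\RR^2$. Let $K$ be the unit ball, and let $\CE$ be an ellipse of least area
that is centered at the origin and contains $K$. We show that the areas satisfy
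$|\CE|\le|K|$, which forces $K=\CE$.

Fix $\theta$ and put $x=(\cos\theta,\sin\theta)$, $y=(-\sin\theta,\cos\theta)$
and $n=n(\theta)=\|x\|$. A supporting functional at $x$ provides a real number
$\beta$ with $|\beta|\le\|y\|/\|x\|$ such that
$$
   g(s):=\log\|x+sy\|-\log\big(n|1+\beta s|\big)\ge0,\qquad s\in\RR .
$$
Let $\omega=\frac1\pi\int_\RR g(s)s^{-2}ds\in(0,\infty]$. By \eqref{eq:poisson},
for $\zeta\notin\RR$,
\begin{equation}\label{eq:g}
  \log M(x+\zeta y)=\log n+\log|1+\beta\zeta|
    +\frac{|\Im\zeta|}\pi\int_\RR\frac{g(s)}{|s-\zeta|^2}\,ds .
\end{equation}

Let $v=px+qy\in K$ with $q\ne0$, and let $\xi$ be unimodular and not real. For
$\varepsilon>0$,
$$
  x+\varepsilon\xi v=(1+\varepsilon\xi p)(x+\zeta y),\qquad
  \zeta=\frac{\varepsilon\xi q}{1+\varepsilon\xi p},\qquad
  \Im\zeta=\frac{\varepsilon q\Im\xi}{|1+\varepsilon\xi p|^2}.
$$
So \eqref{eq:tri} and \eqref{eq:g} give
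$$
  \log|1+\varepsilon\xi(p+\beta q)|
  +\frac{|\Im\zeta|}\pi\int_\RR\frac{g(s)}{|s-\zeta|^2}\,ds
  \le\log\Big(1+\frac\varepsilon n\Big).
$$
Divide by $\varepsilon$ and let $\varepsilon\to0$. By Fatou's lemma,
$(p+\beta q)\Re\xi+\omega|q\Im\xi|\le1/n$. Thus $\omega$ is finite and, taking
the supremum over $\xi$,
$$
    (p+\beta q)^2+\omega^2q^2\le n^{-2}.
$$
By continuity this holds on all of $K$. Hence $K$ lies in a centered ellipse of
area $\pi/(\omega n^2)$, and so $\omega\le\pi/(|\CE|n^2)$. Taking
$\zeta=i\varepsilon$ in \eqref{eq:g}, we now get
\begin{equation}\label{eq:avg}
  \log M(x+i\varepsilon y)-\log n(\theta)
   \le\frac{\beta^2\varepsilon^2}2+\varepsilon\omega
   \le C\varepsilon^2+\frac{\varepsilon\pi}{|\CE|\,n(\theta)^2},
\end{equation}
with $C$ independent of $\theta$.

We average \eqref{eq:avg} over $\theta\in[0,2\pi]$. Since
$\|x+sy\|=|s+i|\,n(\theta+\arctan s)$, formula \eqref{eq:poisson} shows that the
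mean of the left side is the Poisson integral of $\log|s+i|$ at $i\varepsilon$,
which is $\log(1+\varepsilon)$. The mean of $n(\theta)^{-2}$ is $|K|/\pi$.
Therefore
$$
    \log(1+\varepsilon)\le C\varepsilon^2+\varepsilon\,|K|/|\CE| ,
$$
and letting $\varepsilon\to0$ gives $|\CE|\le|K|$.
\end{proof}

\noindent
{\it Remark 5.1.}
By Theorem \ref{thm:pol}, $\bc(X)\ge\gamma(X)$ when $X$ has finite dimension.
Proposition \ref{prop:hilbert} then shows that $\bc(X)=1$ only for Euclidean
spaces. Ben\'\i tez and Sarantopoulos \cite{BS} proved that Banach's equality
$\|\check P\|=\|P\|$ characterizes real inner product spaces. We now see that in
every other real space it fails by a factor that grows exponentially with the
degree.

\medskip\noindent
{\it Remark 5.2.}
The number $\gamma(X)$ depends only on the planes contained in $X$. Hence
$\CA(Y)\ge\CA(X)$ for every closed subspace $Y\ne\{0\}$ of $X$, although a
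polynomial on $Y$ need not extend to $X$ with the same norm. For $L^p$ with
$1<p<\infty$, $p\ne2$, and dimension at least two, Theorem \ref{thm:radius}
places $\CA(L^p)$ strictly between $\sqrt2e^{-2G/\pi}$ and $1$. We have not
evaluated the supremum $\gamma(L^p)$ in closed form.

\end{document}
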